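\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Hi}{\mathcal H^\infty}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ev}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

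\title{Necessary and sufficient conditions for the existence and
semiboundedness of Bogoliubov Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Bogoliubov Hamiltonian generates a unitary group on the bosonic Fock space
which implements a strongly continuous symplectic group $R(t)$. With no
assumption on the generator of $R(t)$, we prove that one Bogoliubov
transformation turns any such Hamiltonian into
$\dd\Gamma(h)+\frac12(a^*(v)+a(v))+c$ with $v$ Hilbert-Schmidt and $c$ finite.
In the same generality, we prove that a Bogoliubov Hamiltonian bounded from
below (type II) exists if and only if the classical Hamiltonian is nonnegative
and a logarithmic integral converges, and we compute its vacuum amplitude.
For a bounded pairing term we also characterize the groups of type I. Finally,
we show that the infimum of a normally ordered Hamiltonian with nonnegative
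symbol always lies between once and twice its second order approximation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\fh$ be a separable Hilbert space with a conjugation. A linear evolution
of a Bose field over $\fh$ is described by a strongly continuous group of
symplectic maps
\[
R(t)=\begin{pmatrix}P(t)&\bar Q(t)\\ Q(t)&\bar P(t)\end{pmatrix}=\e^{\ii tSM},
\qquad S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
where the selfadjoint operator $M$ is the classical Hamiltonian. The group is
called unitarily implementable if its action on the Weyl operators is induced
by a unitary group $\e^{\ii tH}$ on the Fock space, and $H$ is then called a
Bogoliubov Hamiltonian. When $M$ has a block decomposition
\begin{equation}\label{eq:M}
M=\begin{pmatrix}h&-v\\-\bar v&\bar h\end{pmatrix},\qquad h=h^*,\quad v^*=\bar v,
\end{equation}
$H$ is formally equal to
\begin{equation}\label{eq:H}
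H(h,v)=\dd\Gamma(h)+\tfrac12\big(a^*(v)+a(v)\big)
\end{equation}
plus a constant, possibly infinite.

Bruneau and Derezi\'nski \cite{BD} studied three questions. When is $R(t)$
unitarily implementable? When is it of type I, which expresses that no
infinite constant is needed? When is it of type II, that is, when is $H$
bounded from below? They gave sufficient conditions for bounded $v$, and
complete answers when $h$ and $v$ are diagonal in the same basis. We give
necessary and sufficient conditions without any commutativity. For the first
and third questions the group is arbitrary, and need not even have the form
\eqref{eq:M}.

We first prove that $R(t)$ is unitarily implementable if and only if it is
conjugate, by an implementable symplectic map, to a group of the form
\eqref{eq:M} with $v$ Hilbert-Schmidt (Theorem \ref{thm:normal}). Thus an
infinite constant can always be avoided by a change of vacuum inside the same
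Fock space.

Our main result (Theorem \ref{thm:II}) concerns type II. Put
\begin{equation}\label{eq:ell}
\ell(t):=\Tr\log\big(1+Q(t)^*Q(t)\big)\in[0,+\infty].
\end{equation}
We prove that $R(t)$ is of type II if and only if
\[
M\geq0\qquad\text{and}\qquad\int_\rr\frac{\ell(t)}{1+t^2}\,\dd t<+\infty .
\]
Moreover, if $H_{II}$ is the Bogoliubov Hamiltonian with infimum zero, then
$\langle\Omega,\e^{\ii tH_{II}}\Omega\rangle$ is the outer function of modulus
$\e^{-\ell(t)/4}$. In particular the mean energy of the vacuum above the
bottom of the spectrum equals $\frac1{4\pi}\int_\rr\ell(t)t^{-2}\dd t$.

We also give criteria that can be read from $h$ and $v$. To describe them here,
suppose that $h$ has an orthonormal eigenbasis $(e_j)$ with eigenvalues $h_j$,
and let $v_{jk}=\langle e_j,v\bar e_k\rangle$; the theorems do not require
this. For bounded $v$, the sufficient condition for implementability of
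\cite{Be,BD} is also necessary, and it amounts to
$\sum|v_{jk}|^2/(1+(h_j+h_k)^2)<+\infty$ (Theorem \ref{thm:bounded}). Type I is
characterized by one further trace class condition. For $h$ bounded from below
the criterion becomes $\sum|v_{jk}|^2/(1+|h_j+h_k|)<+\infty$ (Theorem
\ref{thm:I}). Finally, if $M\geq0$, with $v$ bounded or not, the quadratic form
\eqref{eq:H} satisfies
\begin{equation}\label{eq:introbound}
-2\cE\leq\inf H(h,v)\leq-\cE,\qquad
\cE=\frac12\sum_{j,k}\frac{|v_{jk}|^2}{h_j+h_k}\in[0,+\infty],
\end{equation}
and both constants are optimal (Theorem \ref{thm:inf}). The number $-\cE$ is
the second order term of perturbation theory, which therefore decides
semiboundedness up to and including the threshold of classical stability.

Let us now compare these statements with earlier work. Shale \cite{Sh}
settled the implementability of a single map. Sufficient conditions for groups
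are due to Berezin \cite{Be}, to \cite{BD} and to Derezi\'nski \cite{De}.
Helfer \cite{He1} characterized the generators of implementable groups by
studying the action $X\mapsto R(t)XR(-t)$ on Hilbert-Schmidt operators, and
showed that strong continuity of the implementers is automatic. The
equivalence (i)$\Leftrightarrow$(ii) of Theorem \ref{thm:normal}, and Theorem
\ref{thm:bounded}, should be regarded as variants of his results. In
\cite{He2} he proved that implementability implies semiboundedness if $v$ is
bounded and $M\geq c>0$, and he studied normal ordering in this setting.
Without the gap this implication is false \cite{BD}.

In the absence of a gap, the closest results are those of Nam, Napi\'orkowski
and Solovej \cite{NNS}, which follow work of Bach and Bru \cite{BB}. They prove
the lower bound $H(h,v)\geq-\frac12\Tr(v^*h^{-1}v)$, and their conditions are
necessary when $h$ and $v$ commute. Derezi\'nski \cite{De} showed that the
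selfadjoint operator constructed in \cite{NNS} implements $R(t)$, and gave
formulas for its infimum. See \cite{NNRT} for a refined lower bound under
further assumptions, and \cite{IIMS} for recent results on the perturbation
series. Since $2\cE\leq\frac12\Tr(v^*h^{-1}v)$, \eqref{eq:introbound} contains
the bound of \cite{NNS}. It also applies when this trace is infinite (Section
\ref{sec:examples}). To our knowledge, the normal form in Theorem
\ref{thm:normal} and Theorems \ref{thm:I}, \ref{thm:II} and \ref{thm:inf}
are new.

Several ideas in the proofs are borrowed. Averaging followed by holomorphic
functional calculus is the usual way of moving a projection into the domain of
a derivation. That semiboundedness forces a logarithmic integral to converge is
Khalfin's application \cite{Kh} of the Paley-Wiener theorem; our contribution
is the converse and the exact formula. Lemma \ref{lem:PG} uses the
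Potapov-Ginzburg transform from the theory of indefinite inner products. The
two variational formulas in Lemma \ref{lem:finite} come from quantum
information theory \cite{FC,BC}.

\section{Fock spaces and symplectic groups}\label{sec:prelim}

\subsection{Notation on the Fock space}

Scalar products are antilinear in the first argument, and
$\bar Xf:=\overline{X\bar f}$. We write $\cB^1$, $\cB^2$ for the trace class
and the Hilbert-Schmidt class, with norms $\|\cdot\|_1$, $\|\cdot\|_2$. These
norms, set equal to $+\infty$ outside the ideals, are lower semicontinuous for
the weak operator topology. We identify $v\in\cB^2(\fh)$ with a vector of
$\fh\otimes\fh$ by $\langle g\otimes g',v\rangle=\langle g,v\bar g'\rangle$.
Symmetric tensors correspond to $v^*=\bar v$. For selfadjoint $h$ we have
\[
\e^{\ii th}v\e^{\ii t\bar h}=\e^{\ii t\omega}v,\qquad
\omega:=h\otimes1+1\otimes h .
\]

On the bosonic Fock space $\Gamma_{\rm s}(\fh)$, $\Omega$ is the vacuum,
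$N=\dd\Gamma(1)$, and $W(f)=\exp\frac{\ii}{\sqrt2}(a(f)+a^*(f))$. For a
symmetric tensor $v=\sum v_{jk}e_j\otimes e_k$ we put
$a^*(v)=\sum v_{jk}a^*(e_j)a^*(e_k)$. This operator and its adjoint $a(v)$ are
$N$-bounded. The exponential vectors $\ev(g):=\e^{a^*(g)}\Omega$ are linearly
independent and total, and
$\langle\ev(g),\ev(g')\rangle=\e^{\langle g,g'\rangle}$.

\subsection{Symplectic maps and their implementers}

An operator on $\fh\oplus\fh$ is \emph{real} if it commutes with
$(f,g)\mapsto(\bar g,\bar f)$. A bounded real operator
$R=\left(\begin{smallmatrix}P&\bar Q\\Q&\bar P\end{smallmatrix}\right)$ is
\emph{symplectic} if $R^*SR=RSR^*=S$. Then $R^{-1}=SR^*S$, $P$ is invertible,
$\|P^{-1}\|\leq1$ and $P-\bar Q\bar P^{-1}Q=(P^*)^{-1}$. A unitary operator $U$
\emph{implements} $R$ if $UW(f)U^*=W(Pf+\bar Q\bar f)$ for all $f$.

\begin{theorem}[\cite{Sh,Be,Ru}]\label{thm:shale}
$R$ has an implementer $U$ if and only if $Q\in\cB^2$. It is unique up to a
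phase, $|\langle\Omega,U\Omega\rangle|=\det(1+Q^*Q)^{-1/4}$, and
\begin{align}
\langle\ev(g),U\ev(g')\rangle&=\langle\Omega,U\Omega\rangle\,
\e^{\sigma_R(g,g')},\label{eq:kernel}\\
\sigma_R(g,g')&:=\langle g,(P^*)^{-1}g'\rangle
-\tfrac12\langle g,\bar Q\bar P^{-1}\bar g\rangle
+\tfrac12\langle\bar g',\bar P^{-1}Qg'\rangle.\label{eq:sigma}
\end{align}
\end{theorem}

Formula \eqref{eq:kernel} is the normally ordered expression of the implementer,
recalled in \cite{BD}, evaluated between exponential vectors.

\subsection{One-parameter groups}

By a \emph{symplectic group} we always mean a strongly continuous
one-parameter group $R(t)=\e^{tA}$ of symplectic maps. From $R(t)^*=SR(-t)S$
we get $A^*=-SAS$, so that $M:=-\ii SA$ is selfadjoint and real. If $T$ is
symplectic, the classical Hamiltonian of $T^{-1}R(t)T$ is $T^*MT$. Every $M$
of the form \eqref{eq:M} with $v$ bounded defines a symplectic group \cite{BD}.

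The function $\ell$ of \eqref{eq:ell} is even, since $Q(-t)=-\bar Q(t)^*$. The
quantity $\Tr\log(1+Q^*Q)$ is finite exactly when $Q\in\cB^2$. It is the
supremum of $\log\det(1+pQ^*Qp)$ over the finite rank orthogonal projections
$p$, hence it is lower semicontinuous under strong convergence of $Q$. In
particular $\ell$ is measurable.

\begin{definition}[\cite{BD}]
$R(t)$ is \emph{unitarily implementable} if there is a selfadjoint operator
$H$, called a \emph{Bogoliubov Hamiltonian}, such that $\e^{\ii tH}$ implements
$R(t)$ for all $t$. ($H$ is unique up to an additive constant.) A unitarily
implementable group is of \emph{type II} if $H$ is bounded from below, and we
then put $H_{II}:=H-\inf H$. A unitarily implementable group of the form
\eqref{eq:M} is of \emph{type I} if $P(t)\e^{-\ii th}-1\in\cB^1$ for all $t$
and $\|P(t)\e^{-\ii th}-1\|_1\to0$ as $t\to0$.
\end{definition}

We will use the following known results.

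\begin{theorem}[\cite{BD}]\label{thm:BD}
Let $M$ be given by \eqref{eq:M} with $v\in\cB^2$.
\begin{itemize}
\item[(i)] The operator \eqref{eq:H} is essentially selfadjoint on the finite
particle vectors of $\Dom\dd\Gamma(h)$. Its closure, still denoted by $H(h,v)$,
is a Bogoliubov Hamiltonian of $R(t)$.
\item[(ii)] If $\dim\fh<+\infty$ and $M>0$, then
$\inf H(h,v)=\frac14\Tr\big[(MSMS)^{1/2}-\diag(h,\bar h)\big]$.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{NNS,De}]\label{thm:NNS}
Let $h\geq0$ and let $v$ be the form $h^{1/2}G\bar h^{1/2}$, where $G^*=\bar G$
and $\|G\|\leq\gamma<1$. Define $M$ by \eqref{eq:M} as a form sum. There is a
symplectic map $T$ with $\|T\|\leq\big(\frac{1+\gamma}{1-\gamma}\big)^{1/4}$
such that $T^*MT=\diag(d,\bar d)$ with $d\geq0$. In particular $\ii SM$
generates a symplectic group, and
$\|R(t)\|\leq\big(\frac{1+\gamma}{1-\gamma}\big)^{1/2}$.
\end{theorem}

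Here $T$ need not be implementable. The kernel of $h$, if there is one, splits
off as a trivial summand.

\subsection{Bounded analytic functions}

We denote by $\Hi\subset L^\infty(\rr)$ the algebra of boundary values of
bounded holomorphic functions in $\im z>0$. We need the following facts
\cite{Ga}. The space $\Hi$ consists of the bounded functions whose Fourier
transform is supported in $[0,+\infty[$, where the transform of
$\e^{\ii\lambda t}$ is supported at $\lambda$. It is therefore closed under
bounded pointwise convergence. If $0\neq f\in\Hi$, then
$(1+t^2)^{-1}\log|f(t)|$ is integrable. Conversely, let $\ell\geq0$ be even
with $(1+t^2)^{-1}\ell(t)$ integrable. Then the outer function
\begin{equation}\label{eq:outer}
F(z):=\exp\Big(\frac{\ii z}{4\pi}\int_\rr\frac{\ell(t)}{t^2-z^2}\,\dd t\Big),
\qquad\im z>0,
\end{equation}
belongs to $\Hi$ and $|F(t)|=\e^{-\ell(t)/4}$ almost everywhere. Every
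$f\in\Hi$ with the same modulus on $\rr$ satisfies $|f(z)|\leq|F(z)|$ for
$\im z>0$.

\section{Existence and semiboundedness of Bogoliubov Hamiltonians}

\subsection{Normal form of unitarily implementable groups}

\begin{theorem}\label{thm:normal}
For any symplectic group $R(t)$ the following are equivalent.
\begin{itemize}
\item[(i)] $R(t)$ is unitarily implementable.
\item[(ii)] $Q(t)\in\cB^2$ for all $t$ in a set of positive Lebesgue measure.
\item[(iii)] There is a positive symplectic map $T$ with $T-1\in\cB^2$ such
that
\[
T^*MT=\begin{pmatrix}\tilde h&-\tilde v\\
-\bar{\tilde v}&\bar{\tilde h}\end{pmatrix},
\]
where $\tilde h$ is selfadjoint and $\tilde v^*=\bar{\tilde v}\in\cB^2$.
\end{itemize}
In this case the Bogoliubov Hamiltonians of $R(t)$ are the operators
$U_TH(\tilde h,\tilde v)U_T^*+c$, where $U_T$ implements $T$ and $c\in\rr$.
\end{theorem}

We call $(\tilde h,\tilde v)$ a \emph{normal form} of $R(t)$. The proof uses a
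lemma on automatic continuity. Let $G_1(t)$, $G_2(t)$ be strongly continuous
groups on a separable Hilbert space, let $\alpha_t(X):=G_1(t)XG_2(t)$, and let
$p\in\{1,2\}$. By density of the finite rank operators, $\alpha_t$ is a
strongly continuous group on $\cB^p$.

\begin{lemma}\label{lem:cocycle}
\begin{itemize}
\item[(i)] Let $c(t)$ be a weakly continuous family of bounded operators with
$c(t+s)=c(t)+\alpha_t(c(s))$. If $c(t)\in\cB^p$ on a set of positive measure,
then $c$ is a continuous map from $\rr$ to $\cB^p$.
\item[(ii)] Suppose that $G_1(t)$, $G_2(t)$ are unitary. For bounded $X$,
define the strong integrals $c(t)=\int_0^t\alpha_s(X)\dd s$ and
$\hat X=\int_0^\infty\e^{-s}\alpha_s(X)\dd s$. Then
\begin{equation}\label{eq:hat}
c(t)=\hat X-\alpha_t(\hat X)+\int_0^t\alpha_s(\hat X)\,\dd s .
\end{equation}
We have $\hat X\in\cB^p$ if and only if $c(t)\in\cB^p$ for all $t$, and $c$ is
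then continuous in $\cB^p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The sets $\{|t|\leq n:\|c(t)\|_p\leq n\}$ are closed, and one of them has
positive measure. By the theorem of Steinhaus, its difference set contains a
neighborhood of $0$. Since $c(t-s)=c(t)-\alpha_{t-s}(c(s))$, $\|c\|_p$ is
bounded near $0$. By the cocycle identity it is locally bounded on $\rr$. For
each $X\in\cB^p$ the function $\|c(t)-X\|_p$ is lower semicontinuous. As
$\cB^p$ is separable, $c$ is Borel measurable and locally Bochner integrable in
$\cB^p$. Integrating the cocycle identity over $s\in[0,1]$ gives
\[
c(t)=\int_t^{t+1}c(s)\,\dd s-\alpha_t\Big(\int_0^1c(s)\,\dd s\Big),
\]
and the right hand side is continuous in $\cB^p$.

(ii) The function $\alpha_t(\hat X)=\e^t\int_t^\infty\e^{-s}\alpha_s(X)\dd s$
has strong derivative $\alpha_t(\hat X)-\alpha_t(X)$. This proves
\eqref{eq:hat}, and with it one implication. If $c(t)\in\cB^p$ for all $t$,
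then $c$ is continuous by (i), and $\|c(t)\|_p=O(1+|t|)$ by the cocycle
identity. Hence $\hat X=\int_0^\infty\e^{-s}c(s)\dd s\in\cB^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
The implication (i)$\Rightarrow$(ii) follows from Theorem \ref{thm:shale}. The
implication (iii)$\Rightarrow$(i) and the last statement follow from Theorems
\ref{thm:shale} and \ref{thm:BD}. It remains to prove
(ii)$\Rightarrow$(iii). Call a bounded operator $X$ \emph{smooth} if
$t^{-1}(R(t)XR(-t)-X)$ belongs to $\cB^2$ and converges in $\cB^2$ as $t\to0$.

We first average the vacuum covariance. Let $\alpha_t(X)=R(t)XR(t)^*$ and
\[
c(t):=\alpha_t(1)-1=R(t)\big(R(t)^*-SR(t)^*S\big).
\]
This operator is Hilbert-Schmidt whenever $Q(t)$ is, so $c$ is continuous in
$\cB^2$ by Lemma \ref{lem:cocycle}. The operator
\[
C:=\int_0^1R(s)R(s)^*\,\dd s
\]
is real, positive and boundedly invertible. Moreover $C-1\in\cB^2$ and
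$\alpha_t(C)-C=\int_0^t\alpha_s(c(1))\dd s$. Since
$R(t)CSR(-t)=\alpha_t(C)S$, we conclude that
\begin{equation}\label{eq:B}
B:=CS\ \text{ is smooth,}\qquad B-S\in\cB^2 .
\end{equation}

Next we replace $C$ by a symplectic map. We have $B=C^{1/2}DC^{-1/2}$, where
$D:=C^{1/2}SC^{1/2}$ is selfadjoint and boundedly invertible. So the spectrum
of $B$ is a compact subset of $\rr\setminus\{0\}$, and we can define
\[
\sgn B=\frac1{2\pi\ii}\oint\sgn(\re z)\,(z-B)^{-1}\dd z ,
\]
with a contour which avoids the imaginary axis and surrounds this spectrum and
$\pm1$. Apply the resolvent identity to the pairs $(B,S)$ and
$(R(t)BR(-t),B)$. By \eqref{eq:B}, it shows that $\sgn B-S\in\cB^2$ and that
$\sgn B$ is smooth. Since $C^{-1/2}S=D^{-1}C^{1/2}$, we have
\[
C_1:=(\sgn B)S=C^{1/2}|D|^{-1}C^{1/2}.
\]
Thus $C_1$ is positive and invertible, and it is real because $C$ and $D^2$
are. From $(\sgn B)^2=1$ we get $SC_1S=C_1^{-1}$. Hence $T:=C_1^{1/2}$ satisfies
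$STS=T^{-1}$, so that it is symplectic. Furthermore
$T-1=(C_1-1)(T+1)^{-1}\in\cB^2$ and $TST^{-1}=T^2S=\sgn B$.

Let $\tilde R(t):=T^{-1}R(t)T$, with generator $\tilde A=\ii S\tilde M$,
$\tilde M=T^*MT$. Since $TST^{-1}$ is smooth, there is $Z\in\cB^2$ such that
\[
\tilde R(t)S=S\tilde R(t)+(tZ+o(t))\tilde R(t)
\]
in norm. Therefore $S$ preserves $\Dom\tilde A$, and $[\tilde A,S]=Z$ there. The
off-diagonal part $\frac12(\tilde M-S\tilde MS)=\frac\ii2Z$ of $\tilde M$ is
thus symmetric and Hilbert-Schmidt. Consequently the diagonal part is
selfadjoint on $\Dom\tilde M$. Both parts are real, which gives (iii).
\end{proof}

\subsection{Generators with a bounded off-diagonal part}

In this subsection and the next one, $M$ is given by \eqref{eq:M} with $v$
bounded. This is the standing assumption of the general theory in \cite{BD}.
We write $A=A_0+V$ with $A_0=\ii\diag(h,-\bar h)$, and we put
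$R_0(t)=\e^{tA_0}$, $V(t)=R_0(t)VR_0(-t)$,
\[
v(t):=\int_0^t\e^{\ii sh}v\e^{\ii s\bar h}\dd s,\qquad
w:=\int_0^\infty\e^{-s}\e^{\ii sh}v\e^{\ii s\bar h}\dd s .
\]
The nonzero blocks of $\int_0^tV(s)\dd s$ are $-\ii v(t)$ and its conjugate.
We have $w^*=\bar w$. Differentiating \eqref{eq:hat} at $t=0$, we see that $w$
maps $\Dom\bar h$ into $\Dom h$ and that
\begin{equation}\label{eq:vw}
v=w-\ii(hw+w\bar h)\qquad\text{on }\Dom\bar h .
\end{equation}

\begin{theorem}\label{thm:bounded}
The following are equivalent: $R(t)$ is unitarily implementable;
$v(t)\in\cB^2$ for all $t$; $w\in\cB^2$. If they hold, $R(t)-R_0(t)$ is
continuous in $\cB^2$ and
\begin{equation}\label{eq:Qbound}
\|Q(t)\|_2\leq\sqrt2\,\|(1-\e^{\ii t\omega})w\|_2+O(|t|),\qquad|t|\leq1 .
\end{equation}
\end{theorem}

\begin{proof}
The last two conditions are equivalent by Lemma \ref{lem:cocycle}, and they
imply that $v(t)$ is continuous in $\cB^2$. Assume that they hold. As in
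\cite{BD}, we use that $X(t):=R(t)R_0(-t)-1$ solves
\[
X(t)=\int_0^tV(s)\,\dd s+\int_0^tX(s)V(s)\,\dd s .
\]
Since $\|V(s)\|=\|v\|$, the iteration of this Volterra equation converges in
$\cB^2$, locally uniformly in $t$. So $X$ is continuous in $\cB^2$, and
$\|X(t)\|_2\leq\sqrt2\|v(t)\|_2+O(|t|)$ for $|t|\leq1$. Theorem
\ref{thm:normal} gives implementability, and \eqref{eq:hat} gives
\eqref{eq:Qbound}.

Conversely, let $R(t)$ be unitarily implementable and take $B$ from
\eqref{eq:B}. Being smooth, $B$ preserves $\Dom A=\Dom A_0$, and
$Z:=[A,B]$ is Hilbert-Schmidt. With $Y:=B-S\in\cB^2$, this reads
$2VS=Z-[V,Y]-[A_0,Y]$ on $\Dom A_0$. Conjugating by $R_0(s)$ and integrating,
we get
\[
2\int_0^tV(s)\dd s\;S=\int_0^tR_0(s)\big(Z-[V,Y]\big)R_0(-s)\dd s
+Y-R_0(t)YR_0(-t).
\]
The right hand side is Hilbert-Schmidt, hence so is $v(t)$.
\end{proof}

\subsection{Symplectic groups of type I}

\begin{theorem}\label{thm:I}
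Let $v$ be bounded.
\begin{itemize}
\item[(i)] $R(t)$ is of type I if and only if
\[
w\in\cB^2\qquad\text{and}\qquad
\int_0^\infty\e^{-s}\e^{-\ii sh}\,w\bar v\,\e^{\ii sh}\dd s\in\cB^1 .
\]
\item[(ii)] If $h$ is bounded from below, $R(t)$ is of type I if and only if
$(1+|h|)^{1/2}w\in\cB^2$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:bounded} we may assume throughout that $w\in\cB^2$.

(i) On $\Dom h$ we have $P'=\ii hP-\ii vQ$ and $Q'=\ii\bar vP-\ii\bar hQ$. With
\eqref{eq:vw}, this gives
\[
(P+\ii wQ)'=\ii h(P+\ii wQ)-w\bar vP-\ii wQ .
\]
Put $k(t):=\int_0^t\e^{-\ii sh}w\bar v\e^{\ii sh}\dd s$. Duhamel's formula
yields
\[
\e^{-\ii th}P(t)-1+k(t)=-\ii\e^{-\ii th}wQ(t)
-\int_0^t\e^{-\ii sh}w\Big(\bar v\big(P(s)-\e^{\ii sh}\big)+\ii Q(s)\Big)\dd s .
\]
By Theorem \ref{thm:bounded}, $Q(s)$ and $P(s)-\e^{\ii sh}$ are continuous in
$\cB^2$. So the right hand side is continuous in $\cB^1$, and it vanishes at
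$t=0$. Since $\e^{-\ii th}P(t)$ and $P(t)\e^{-\ii th}$ are unitarily
equivalent, $R(t)$ is of type I if and only if $k(t)\in\cB^1$ for all $t$ and
$\|k(t)\|_1\to0$ as $t\to0$. By Lemma \ref{lem:cocycle}(ii), the second
requirement follows from the first, which is equivalent to the stated
condition.

(ii) Choose $m\geq0$ with $b:=(h+m)^{1/2}\geq1$, and put $\rho:=ww^*\in\cB^1$.
The conjugate of \eqref{eq:vw} gives
\begin{equation}\label{eq:wv}
w\bar v=(1-2\ii m)\rho+\ii w\bar b^2w^*+\ii\rho b^2\qquad\text{on }\Dom h .
\end{equation}
Suppose that $bw\in\cB^2$. Then $\bar bw^*=\overline{bw}\in\cB^2$, so
$w\bar b^2w^*$, $\rho b$ and $b\rho b$ extend to trace class operators. The
operator $Z:=\int_0^\infty\e^{-sb}\rho b\,\e^{-sb}\dd s$ is trace class and
satisfies $bZ+Zb=\rho b$ as a form on $\Dom b$. Hence
$\rho b^2=b\rho b+[Z,h]$ as a form on $\Dom h$. By \eqref{eq:wv}, $k(t)$ is
equal modulo $\cB^1$ to
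\[
\int_0^t\e^{-\ii sh}\,\ii[Z,h]\,\e^{\ii sh}\dd s
=\e^{-\ii th}Z\e^{\ii th}-Z\in\cB^1 .
\]
So $R(t)$ is of type I.

Conversely, suppose that $k(1)\in\cB^1$, and let $p=1_{]-\infty,n]}(h)$. Insert
\eqref{eq:wv} in $pk(1)p$. The first and third terms give trace class
operators, with traces $(1-2\ii m)\|pw\|_2^2$ and $\ii\|bpw\|_2^2$. The second
term gives $\ii$ times a positive operator, which is then also trace class.
Taking the imaginary part of the trace, we obtain
$\|bpw\|_2^2\leq\|k(1)\|_1+2m\|w\|_2^2$. It remains to let $n\to\infty$.
\end{proof}

\subsection{Symplectic groups of type II}

We return to arbitrary symplectic groups.

\begin{theorem}\label{thm:II}
A symplectic group $R(t)$ is unitarily implementable and of type II if and
only if
\begin{equation}\label{eq:szego}
M\geq0\qquad\text{and}\qquad\int_\rr\frac{\ell(t)}{1+t^2}\,\dd t<+\infty .
\end{equation}
In this case
\begin{equation}\label{eq:amplitude}
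\langle\Omega,\e^{\ii zH_{II}}\Omega\rangle
=\exp\Big(\frac{\ii z}{4\pi}\int_\rr\frac{\ell(t)}{t^2-z^2}\,\dd t\Big),
\qquad\im z>0,
\end{equation}
and, as an identity in $[0,+\infty]$,
\begin{equation}\label{eq:mean}
\|H_{II}^{1/2}\Omega\|^2=\frac1{4\pi}\int_\rr\frac{\ell(t)}{t^2}\,\dd t .
\end{equation}
\end{theorem}

Together with \eqref{eq:kernel}, the boundary value of \eqref{eq:amplitude}
determines $\e^{\ii tH_{II}}$, including its phase, from the classical dynamics.
The positivity of $M$ enters the proof through the next lemma.

\begin{lemma}\label{lem:PG}
If $R(t)$ is unitarily implementable and $M\geq0$, then
$t\mapsto\sigma_{R(t)}(g,g')$ belongs to $\Hi$ for all $g,g'\in\fh$.
\end{lemma}

\begin{proof}
Suppose first that $M\geq0$ is bounded; this step does not use
implementability. Then $R(z)=\e^{\ii zSM}$ is entire, and for $z=t+\ii y$ we
have
\[
\partial_y\big(R(z)^*SR(z)\big)=-2R(z)^*MR(z)\leq0 .
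\]
Hence $R(z)^*SR(z)\leq S$ for $y\geq0$. If $R(z)(\xi_1,\xi_2)=(\eta_1,\eta_2)$,
this means that
\begin{equation}\label{eq:contraction}
\|\eta_1\|^2+\|\xi_2\|^2\leq\|\xi_1\|^2+\|\eta_2\|^2 .
\end{equation}
Taking $\xi_1=0$, we see that the lower right block satisfies
$\|R_{22}(z)\xi_2\|\geq\|\xi_2\|$. So the set where $R_{22}(z)$ is invertible
is open and closed in the half-plane $y\geq0$. It contains $0$, hence it is
the whole half-plane. By \eqref{eq:contraction}, the map
$(\xi_1,\eta_2)\mapsto(\eta_1,\xi_2)$, whose matrix is
\[
\begin{pmatrix}R_{11}-R_{12}R_{22}^{-1}R_{21}&R_{12}R_{22}^{-1}\\
-R_{22}^{-1}R_{21}&R_{22}^{-1}\end{pmatrix},
\]
is a contraction depending holomorphically on $z$. For real $z$ its first
three entries are $(P^*)^{-1}$, $\bar Q\bar P^{-1}$ and $-\bar P^{-1}Q$. Thus
$\sigma_{R(t)}(g,g')$ belongs to $\Hi$, with norm at most
$\frac12(\|g\|+\|g'\|)^2$.

In general, take $T,\tilde h,\tilde v$ from Theorem \ref{thm:normal}. Let
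$p_n=1_{[-n,n]}(\tilde h)$ and $\Pi_n=\diag(p_n,\bar p_n)$. The operators
$\tilde M_n:=\Pi_nT^*MT\Pi_n$ are bounded, real and nonnegative. So the first
step applies to $R_n(t):=T\e^{\ii tS\tilde M_n}T^{-1}$. The Dyson expansion in
the off-diagonal part, whose norm is at most $\|\tilde v\|$, shows that
$R_n(t)\to R(t)$ strongly. The adjoints $R_n(t)^*=SR_n(-t)S$ converge strongly
too. Since $\|P_n(t)^{-1}\|\leq1$, so do the inverses of $P_n(t)^*$ and
$\bar P_n(t)$. Therefore $\sigma_{R_n(t)}(g,g')\to\sigma_{R(t)}(g,g')$
pointwise and boundedly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
Suppose that $R(t)$ is of type II. The function
$\langle\Omega,\e^{\ii tH_{II}}\Omega\rangle$ belongs to $\Hi$, and its modulus
is $\e^{-\ell(t)/4}$ by Theorem \ref{thm:shale}. So the integral in
\eqref{eq:szego} is finite. If $(\tilde h,\tilde v)$ is a normal form, then
$H(\tilde h,\tilde v)$ is bounded from below. For $g\in\Dom\tilde h$ we have
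\[
\frac{\langle\ev(\ii g),H(\tilde h,\tilde v)\ev(\ii g)\rangle}{\|\ev(\ii g)\|^2}
=\langle g,\tilde hg\rangle-\re\langle g,\tilde v\bar g\rangle
=\tfrac12\big\langle(g,\bar g),T^*MT(g,\bar g)\big\rangle .
\]
This expression is homogeneous of degree two and bounded from below, hence
nonnegative. A real selfadjoint operator which is nonnegative on the vectors
$(g,\bar g)$ of its domain is nonnegative. So $M\geq0$.

Conversely, assume \eqref{eq:szego}. Then $Q(t)\in\cB^2$ almost everywhere,
and Theorem \ref{thm:normal} provides a Bogoliubov Hamiltonian $H$. Let $F$ be
the function \eqref{eq:outer}, and put
\[
f(t):=\langle\Omega,\e^{\ii tH}\Omega\rangle,\qquad\theta(t):=F(t)/f(t).
\]
Then $|\theta|=1$ almost everywhere. By \eqref{eq:kernel} and Lemma
\ref{lem:PG},
\[
\theta(t)\,\langle\ev(g),\e^{\ii tH}\ev(g')\rangle
=F(t)\,\e^{\sigma_{R(t)}(g,g')}\in\Hi .
\]
The exponential vectors are total and $\Hi$ is closed, so
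$\theta(t)\langle\Psi,\e^{\ii tH}\Psi\rangle\in\Hi$ for every vector $\Psi$. Let
$\lambda$ be in the spectrum of $H$, and choose unit vectors $\Psi_n$ in the
range of $1_{[\lambda-1/n,\lambda+1/n]}(H)$. Then
$\langle\Psi_n,\e^{\ii tH}\Psi_n\rangle\to\e^{\ii\lambda t}$ pointwise and
boundedly, whence
\begin{equation}\label{eq:theta}
\theta(t)\,\e^{\ii\lambda t}\in\Hi .
\end{equation}
Thus the Fourier transform of $\theta$ is supported in $[-\lambda,+\infty[$
for every $\lambda$ in the spectrum of $H$. As $\theta\neq0$, this spectrum is
bounded from below.

We may now choose $H=H_{II}$. Then $f\in\Hi$, and \eqref{eq:theta} with
$\lambda=0$ gives $\theta\in\Hi$. In the upper half-plane we have $F=\theta f$,
$|\theta|\leq1$, $|f|\leq|F|$ and $F\neq0$. Hence $|\theta|=1$ there, and
$\theta$ is constant. Since $f(\ii y)$ and $F(\ii y)$ are positive,
$\theta=1$. This is \eqref{eq:amplitude}. In particular
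\[
-\frac1y\log\langle\Omega,\e^{-yH_{II}}\Omega\rangle
=\frac1{4\pi}\int_\rr\frac{\ell(t)}{t^2+y^2}\,\dd t .
\]
As $y\downarrow0$, the left hand side has the same limit as
$y^{-1}\langle\Omega,(1-\e^{-yH_{II}})\Omega\rangle$. Monotone convergence on
both sides gives \eqref{eq:mean}.
\end{proof}

\subsection{Infimum of normally ordered Hamiltonians}

Let $h$ be selfadjoint. We now allow $v$ to be any symmetric form on $\Dom h$,
antilinear in both arguments, which we still write $\langle g,v\bar g'\rangle$.
The expression \eqref{eq:H} defines a Hermitian form $q$ on the span of
$\{\ev(g):g\in\Dom h\}$ by
\begin{equation}\label{eq:q}
q(\ev(g),\ev(g'))=\kappa(g,g')\,\e^{\langle g,g'\rangle},\quad
\kappa(g,g'):=\langle g,hg'\rangle+\tfrac12\langle g,v\bar g\rangle
+\tfrac12\overline{\langle g',v\bar g'\rangle}.
\end{equation}
We denote by $\inf q$ its infimum over unit vectors.

\begin{assumption}\label{ass:form}
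$h\geq0$, and there is $\gamma\in[0,1]$ such that
$|\langle g,v\bar g'\rangle|\leq\gamma\|h^{1/2}g\|\,\|h^{1/2}g'\|$ for all
$g,g'\in\Dom h$.
\end{assumption}

Equivalently, $v=h^{1/2}G\bar h^{1/2}$ with $G^*=\bar G$ and $\|G\|\leq\gamma$.
For $\gamma=1$ the assumption says exactly that the form \eqref{eq:M} is
nonnegative. It is necessary for $q$ to be bounded from below, as one sees by
scaling $g$ in $\kappa(g,g)$. Under this assumption
$\e^{-sh}v\e^{-s\bar h}$ is a bounded operator for $s>0$, and we put
\[
\cE=\cE(h,v):=\int_0^\infty\|\e^{-sh}v\e^{-s\bar h}\|_2^2\,\dd s\in[0,+\infty].
\]
For $v\in\cB^2$ this is $\frac12\|\omega^{-1/2}v\|_2^2$. In that case we also
have
\begin{equation}\label{eq:core}
\inf q=\inf H(h,v).
\end{equation}
Indeed, the domain of $q$ is dense, contained in $\Dom\dd\Gamma(h+1)$ and
invariant under $\e^{\ii t\dd\Gamma(h+1)}$, so it is a core for
$\dd\Gamma(h+1)$. Since $H(h,v)$ is bounded relative to this operator, Theorem
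\ref{thm:BD} shows that it is a core for $H(h,v)$.

\begin{theorem}\label{thm:inf}
Suppose that Assumption \ref{ass:form} holds.
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{eq:twosided}
\cE\leq-\inf q\leq\frac{2\,\cE}{1+\sqrt{1-\gamma^2}} .
\end{equation}
In particular, $q$ is bounded from below if and only if $\cE<+\infty$.
\item[(ii)] Suppose moreover that $v$ is bounded or that $\gamma<1$, so that
$M$ defines a symplectic group $R(t)$. Then, in $[0,+\infty]$,
\begin{equation}\label{eq:infformula}
-\inf q=\frac1{4\pi}\int_\rr\frac{\ell(t)}{t^2}\,\dd t .
\end{equation}
Hence $\cE<+\infty$ if and only if $R(t)$ is of type II and
$\Omega\in\Dom H_{II}^{1/2}$. In this case the quadratic form of the Bogoliubov
Hamiltonian $H_{II}+\inf q$ extends $q$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:final}
\begin{itemize}
\item[(i)] A unitarily implementable group with normal form
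$(\tilde h,\tilde v)$ is of type II if and only if $M\geq0$ and
$\cE(\tilde h,\tilde v)<+\infty$. This is always the case if $M\geq c>0$.
\item[(ii)] A group of the form \eqref{eq:M} with $v$ bounded is both of type I
and of type II if and only if $M\geq0$ and $\cE(h,v)<+\infty$.
\end{itemize}
\end{corollary}

We begin with finitely many degrees of freedom.

\begin{lemma}\label{lem:finite}
The inequalities \eqref{eq:twosided} hold if $\dim\fh<+\infty$.
\end{lemma}

\begin{proof}
Let $M_0=\diag(h,\bar h)$,
$Y=\left(\begin{smallmatrix}0&v\\\bar v&0\end{smallmatrix}\right)$ and
$M_\pm=M_0\pm Y$, so that $M_-=M$, $M_+=SMS$ and $\pm Y\leq\gamma M_0$. As
$\delta\downarrow0$, $\inf H(h+\delta,v)$ decreases to $\inf H(h,v)$ and
$\cE(h+\delta,v)$ increases to $\cE(h,v)$. So we may assume $M_\pm>0$. By
Theorem \ref{thm:BD},
\[
-4\inf H(h,v)=\Tr M_0-\Phi,\qquad
\Phi:=\Tr\big(M_+^{1/2}M_-M_+^{1/2}\big)^{1/2}=\|M_+^{1/2}M_-^{1/2}\|_1 .
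\]
For an orthonormal basis $(\xi_j)$ of $\fh\oplus\fh$, put
$m_j=\langle\xi_j,M_0\xi_j\rangle$ and $y_j=\langle\xi_j,Y\xi_j\rangle$. The
triangle inequality for the trace norm gives
\[
\Phi\leq\sum_j\|M_+^{1/2}\xi_j\|\,\|M_-^{1/2}\xi_j\|=\sum_j\sqrt{m_j^2-y_j^2}.
\]
Equality holds for an eigenbasis of the positive matrix
$X=M_+^{-1/2}(M_+^{1/2}M_-M_+^{1/2})^{1/2}M_+^{-1/2}$. Indeed $XM_+X=M_-$, so
$X\xi_j=x_j\xi_j$ implies $m_j-y_j=x_j^2(m_j+y_j)$, and the sum becomes
$\sum x_j(m_j+y_j)=\Tr XM_+=\Phi$. Therefore
\begin{equation}\label{eq:FC}
-4\inf H(h,v)=\max_{(\xi_j)}\sum_j\Big(m_j-\sqrt{m_j^2-y_j^2}\Big)
=\max_{(\xi_j)}\sum_j\frac{y_j^2/m_j}{1+\sqrt{1-y_j^2/m_j^2}} .
\end{equation}

Next we maximize $\Tr(2ZY-Z^2M_0)$ over the selfadjoint matrices $Z$ in two
ways. For $Z=\sum z_j|\xi_j\rangle\langle\xi_j|$ it equals
$\sum(2z_jy_j-z_j^2m_j)$. In an eigenbasis of $M_0$, with eigenvalues $\mu_j$,
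it equals
$\sum_{j,k}\big(2\re(\bar Z_{jk}Y_{jk})-\frac12(\mu_j+\mu_k)|Z_{jk}|^2\big)$.
Hence
\begin{equation}\label{eq:BC}
\max_{(\xi_j)}\sum_j\frac{y_j^2}{m_j}
=\sum_{j,k}\frac{2|Y_{jk}|^2}{\mu_j+\mu_k}
=4\sum_{j,k}\frac{|v_{jk}|^2}{h_j+h_k}=8\,\cE .
\end{equation}
Since $|y_j|\leq\gamma m_j$, the denominators in \eqref{eq:FC} lie between
$1+\sqrt{1-\gamma^2}$ and $2$. The lemma follows from \eqref{eq:FC} and
\eqref{eq:BC}.
\end{proof}

\begin{lemma}\label{lem:derivative}
Under the assumptions of Theorem \ref{thm:inf}(ii), for $g,g'\in\Dom h$,
\[
\sigma_{R(t)}(g,g')=\langle g,g'\rangle+\ii t\,\kappa(g,g')+o(t),\qquad t\to0 .
\]
\end{lemma}

\begin{proof}
For $\xi,\xi'\in\Dom h\oplus\Dom\bar h$, and with $M$ understood as a form, we
claim that
\begin{equation}\label{eq:smallt}
\|(R(t)-1)\xi\|=o(|t|^{1/2}),\qquad
\langle\xi,(R(t)-1)\xi'\rangle=\ii t\langle S\xi,M\xi'\rangle+o(t).
\end{equation}
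If $v$ is bounded this is clear, because $\xi,\xi'\in\Dom A$. If $\gamma<1$,
Theorem \ref{thm:NNS} gives $R(t)=T\e^{\ii tSD}T^{-1}$, where $D=T^*MT$
commutes with $S$. The vectors $T^{-1}\xi$, $T^{-1}\xi'$ and
$T^*\xi=ST^{-1}S\xi$ belong to $\Dom D^{1/2}$, so \eqref{eq:smallt} follows
from the spectral theorem for $SD$. The first estimate also holds for
$R(t)^*=SR(-t)S$. Now insert in \eqref{eq:sigma} the identities
\begin{gather*}
(P^*)^{-1}=1-(P^*-1)+(P^*-1)(P^*)^{-1}(P^*-1),\\
\bar Q\bar P^{-1}=\bar Q-\bar Q\bar P^{-1}(\bar P-1),\qquad
\bar P^{-1}Q=Q-(\bar P-1)\bar P^{-1}Q .
\end{gather*}
Since $\|P^{-1}\|\leq1$, the last term of each identity contributes $o(t)$. The
other terms are given by the second formula of \eqref{eq:smallt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Let $p_n=1_{[0,n]}(h)$. The operators $v_n:=p_nv\bar p_n$ are bounded, and
$\cE(h,v_n)$ increases to $\cE$.

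(i) We claim that
\begin{equation}\label{eq:var}
\cE=\sup_X\Big(\re\langle X,v\rangle-\tfrac12\langle X,\omega X\rangle\Big),
\end{equation}
where $X$ runs over the algebraic tensor square of $\Dom h$. By continuity, it
is enough to take $X$ in the algebraic tensor square of some $\Ran p_n$, where
$\omega$ is bounded. For fixed $n$ the supremum is $+\infty$ if
$v_n\notin\cB^2$, and $\frac12\|\omega^{-1/2}v_n\|_2^2\in[0,+\infty]$ otherwise.
In both cases it equals $\cE(h,v_n)$, which proves \eqref{eq:var}.

For a finite dimensional subspace $\fk\subset\Dom h$, let $h_\fk$ and $v_\fk$
be the operator on $\fk$ and the symmetric tensor obtained by restricting the
forms $h$ and $v$. They satisfy Assumption \ref{ass:form} with the same
$\gamma$. By \eqref{eq:var}, \eqref{eq:q} and \eqref{eq:core},
\[
\cE=\sup_\fk\cE(h_\fk,v_\fk),\qquad\inf q=\inf_\fk\,\inf H(h_\fk,v_\fk).
\]
So (i) follows from Lemma \ref{lem:finite}.

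(ii) Let $E$ denote the right hand side of \eqref{eq:infformula}. We first show
that $-\inf q\leq E$, and we may assume $E<+\infty$. By Theorem \ref{thm:II},
$R(t)$ is of type II and
$\langle\Omega,\e^{\ii tH_{II}}\Omega\rangle=1+\ii tE+o(t)$. Let $\Psi$ be in
the domain of $q$, let $\mu$ be its spectral measure for $H_{II}$, and put
$\phi(t)=\langle\Psi,\e^{\ii tH_{II}}\Psi\rangle$. By \eqref{eq:kernel} and
Lemma \ref{lem:derivative}, $\phi'(0)=\ii(q(\Psi,\Psi)+E\|\Psi\|^2)$. Letting
$y\downarrow0$ in
\[
\int_0^\infty\frac{\lambda\,\dd\mu(\lambda)}{1+y^2\lambda^2}
=\frac1{y^2}\int_0^\infty\e^{-t/y}\im\phi(t)\,\dd t ,
\]
we find that $\Psi\in\Dom H_{II}^{1/2}$ and
\begin{equation}\label{eq:extends}
\|H_{II}^{1/2}\Psi\|^2=q(\Psi,\Psi)+E\|\Psi\|^2 .
\end{equation}
In particular $-\inf q\leq E$.

To prove $E\leq-\inf q$, we may assume $\inf q>-\infty$. Then $\cE<+\infty$ by
(i), so $v_n\in\cB^2$. Let $M_n$, $R_n(t)$ and $\ell_n$ be associated with
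$(h,v_n)$. In the factorization
$\Gamma_{\rm s}(\Ran p_n)\otimes\Gamma_{\rm s}(\Ran(1-p_n))$, the operator
$H(h,v_n)$ is the sum of $H(hp_n,v_n)\otimes1$ and
$1\otimes\dd\Gamma(h(1-p_n))$. The first term is bounded from below by $\inf q$,
by \eqref{eq:core}, and the second one is nonnegative. Since the vacuum
expectation of $H(h,v_n)$ is zero, \eqref{eq:mean} gives
\[
\frac1{4\pi}\int_\rr\frac{\ell_n(t)}{t^2}\,\dd t=-\inf H(h,v_n)\leq-\inf q .
\]
If $R_n(t)\to R(t)$ strongly, then $\ell\leq\liminf\ell_n$, and Fatou's lemma
gives $E\leq-\inf q$.

For bounded $v$, this convergence follows from the Dyson expansion. For
$\gamma<1$, the groups $R_n(t)$ and $R(t)$ are uniformly bounded by Theorem
\ref{thm:NNS}. Since $\pm1-A=-\ii S(M\pm\ii S)$, the Trotter-Kato theorem
reduces the question to the strong convergence of $(M_n\pm\ii S)^{-1}$. Write
$M=M_0-Y$ as in Lemma \ref{lem:finite}, and put $\Lambda=(M_0^2+1)^{1/4}$. The
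operators $U_\pm=(M_0\pm\ii S)\Lambda^{-2}$ are unitary, and
$\Xi=\Lambda^{-1}Y\Lambda^{-1}$ has norm at most $\gamma$. We have
\[
(M\pm\ii S)^{-1}=\Lambda^{-1}(U_\pm-\Xi)^{-1}\Lambda^{-1}.
\]
The same formula holds for $M_n$, with $\Xi$ replaced by $\Pi_n\Xi\Pi_n$, where
$\Pi_n=\diag(p_n,\bar p_n)$. As $\Pi_n\to1$ strongly, the Neumann series gives
the required convergence.

This proves \eqref{eq:infformula}. The remaining statements follow from (i),
Theorem \ref{thm:II} and \eqref{eq:extends}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:final}]
(i) By Theorem \ref{thm:II}, $M\geq0$ is necessary. When it holds, the
criterion follows from Theorem \ref{thm:normal}, \eqref{eq:core} and
\eqref{eq:twosided}. If $M\geq c>0$, then $\tilde h\geq c'$ for some $c'>0$, and
$\cE(\tilde h,\tilde v)\leq\|\tilde v\|_2^2/(4c')$.

(ii) Suppose that $M\geq0$ and $\cE<+\infty$. Then $R(t)$ is of type II by
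Theorem \ref{thm:inf}, so $w\in\cB^2$. Since
$p_nw\bar p_n=(1-\ii\omega)^{-1}v_n$ and
$\omega(1+\omega^2)^{-1}\leq\omega^{-1}$, we have
$\|\omega^{1/2}w\|_2^2\leq2\cE$. The tensor $w$ is symmetric, so
$\|\omega^{1/2}w\|_2^2=2\|h^{1/2}w\|_2^2$, and $R(t)$ is of type I by Theorem
\ref{thm:I}.

Conversely, let $R(t)$ be of both types. Then \eqref{eq:szego} holds. In
particular $h\geq0$, and $w\in\Dom\omega^{1/2}$ by Theorem \ref{thm:I}. We have
$\ell(t)\leq\|Q(t)\|_2^2$ and
\[
\int_\rr\|(1-\e^{\ii t\omega})w\|_2^2\,\frac{\dd t}{t^2}
=2\pi\|\omega^{1/2}w\|_2^2 .
\]
By \eqref{eq:Qbound}, $\ell(t)t^{-2}$ is integrable on $[-1,1]$. By
\eqref{eq:szego} it is integrable on $\rr$, and Theorem \ref{thm:inf} gives
$\cE<+\infty$.
\end{proof}

\section{Concrete examples: the block diagonal case}\label{sec:examples}

\subsection{Optimality of the constants}

Let $\fh=\cc$, $h>0$ and $|v|=\gamma h$ with $0<\gamma\leq1$. Then
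$\cE=|v|^2/(4h)$ and, by \cite{BD},
\[
-\inf H(h,v)=\tfrac12\Big(h-\sqrt{h^2-|v|^2}\Big)
=\frac{2\,\cE}{1+\sqrt{1-\gamma^2}} .
\]
So the upper bound in \eqref{eq:twosided} is attained for every $\gamma$. Taking
$\gamma=1$ and $\gamma\to0$ shows that neither constant in
\eqref{eq:introbound} can be improved.

\subsection{The two conditions for type II}

For $h=-1$ and $v=0$ we have $\ell=0$, but $M$ is negative. On the other hand,
let $h=v=\diag(1/n)_{n\geq1}$. Then $M\geq0$ and $v\in\cB^2$. Since $A^2=0$, we
have $Q(t)=\ii t\bar v$ and
\[
\ell(t)=\sum_{n\geq1}\log\Big(1+\frac{t^2}{n^2}\Big)
=\log\frac{\sinh\pi t}{\pi t}\sim\pi|t|,\qquad|t|\to\infty .
\]
The integral in \eqref{eq:szego} diverges, and we recover the fact, observed
in \cite{BD}, that this group is not of type II. Thus neither condition in
\eqref{eq:szego} can be dropped, even for implementable groups.

\subsection{Coupling of low and high frequencies}

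Let $\fh=\bigoplus_{n\geq1}\cc^2$ and
\[
h=\bigoplus_n\begin{pmatrix}n^{-2}&0\\0&n^4\end{pmatrix},\qquad
v=\bigoplus_n\frac n2\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Here $v$ is unbounded, $h$ has no gap, and $\Tr(v^*h^{-1}v)=+\infty$. The
operator $h^{-1/2}v\bar h^{-1/2}$ is one half of a unitary operator, so it is
not even compact. This pair is outside the scope of the semiboundedness results
of \cite{BD,He2,NNS}. However, Assumption \ref{ass:form} holds with
$\gamma=\frac12$, and
\[
\cE=\frac14\sum_{n\geq1}\frac{n^2}{n^4+n^{-2}}<+\infty .
\]
By Theorem \ref{thm:inf}, $R(t)$ has a Bogoliubov Hamiltonian whose quadratic
form extends the normally ordered expression \eqref{eq:H}. Its infimum lies
between $-4(2-\sqrt3)\,\cE\approx-1.072\,\cE$ and $-\cE$.

\end{document}
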